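\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{On the self-embeddings of Cantor sets and the interior of attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the attractor of an uncountable compact family of contracting similarities of $\R$ is a point or contains an interval, answering a question of Hochman. We prove analogous results for irreducible families of similarities of $\R^d$, and for finite-dimensional families of real-analytic maps of the line.
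\end{abstract}

\section{Introduction}

The attractor of a non-empty compact family $\Phi$ of contracting similarities of $\R^d$ is the unique non-empty compact set $X_\Phi$ such that
\[
X_\Phi=\bigcup_{\varphi\in\Phi}\varphi(X_\Phi).
\]
It lies inside every non-empty compact set that $\Phi$ maps into itself. Asking how many self-embeddings a small set can have is therefore the same as asking how small the attractor of a large family can be.

Hochman proved that only countably many real-analytic maps take a given Cantor set in $\R$ \emph{onto} itself, and asked what happens for maps \emph{into} the set, already in the affine case \cite[Problems 3.1 and 3.2]{H23}. He had earlier conjectured that if $\Phi$ is uncountable and $d=1$, then $X_\Phi$ is a point or has dimension one. He also raised the stronger questions of whether it must then have positive measure, or even non-empty interior \cite[Section 1.1]{H17}.

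Our main result answers the strongest of these questions. Call $\Phi$ \emph{irreducible} if $\{0\}$ and $\R^d$ are the only subspaces preserved by the orthogonal parts of all its members. This is automatic when $d=1$.

\begin{thm}\label{thm:main}
Let $\Phi$ be an uncountable irreducible family of contracting similarities of $\R^d$ with no common fixed point. Then some finite subfamily of $\Phi$ has an attractor with non-empty interior. In particular, if $\Phi$ is compact then $X_\Phi$ is the closure of its interior.
\end{thm}

Apart from its cardinality, nothing is assumed about the size of $\Phi$. For instance, given $0<r<1$, every uncountable set of reals contains a finite set of digits $T$ such that $\{\sum_k t_kr^k:t_k\in T\}$ contains an interval.

\begin{cor}\label{cor:affine}
If uncountably many non-constant affine maps take a Cantor set $X\subseteq\R$ into itself, then all but at most one of them fix the same point.
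\end{cor}

\begin{proof}
Except for the identity and possibly one reflection, these maps are contractions. The attractor of any finite set of such contractions lies in $X$, so by Theorem \ref{thm:main} they have a common fixed point.
\end{proof}

The method also applies to non-linear maps. Let $X\subseteq\R$ be a Cantor set with convex hull $I$. By a \emph{self-embedding} of $X$ we mean a real-analytic map $f$ on $I$ with $f'>0$ and $f(X)\subseteq X$. An \emph{analytic family} is a family $(f_t)_{t\in\Omega}$, with $\Omega$ open in some $\R^N$, such that $f_t(x)$ is real-analytic on a neighborhood of $\Omega\times I$.

\begin{thm}\label{thm:analytic}
Let $X\subseteq\R$ be a Cantor set. Either some point of $X$ is fixed by all self-embeddings of $X$, or every analytic family contains at most countably many non-constant maps $f$ with $f(X)\subseteq X$.
\end{thm}

In the second case, only countably many non-constant rational functions without poles in $I$ map $X$ into itself. This applies, for example, to every Cantor set generated by finitely many analytic contractions with non-vanishing derivative, whatever the overlaps. We do not know whether the restriction to finite-dimensional families can be removed.

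The exception for a common fixed point is needed. Let $E$ be the set of numbers $1+\sum_{k\ge1}\epsilon_k2^{-k!}$ with $\epsilon_k\in\{0,1\}$, and let $E_n$ be its $n$-fold sumset. Then $\{0\}\cup\bigcup_{n\ge1}\exp(-E_n)$ is a Cantor set of Hausdorff dimension zero, and it is mapped into itself by $x\mapsto e^{-t}x$ for every $t\in E$.

Nor can ``uncountable'' be weakened to ``infinite and compact''. For an integer $q>4$, let $\Phi$ consist of the maps $x\mapsto x/q+t$ with $t\in\{0,q^{-1},q^{-2},\ldots\}$. A point of $X_\Phi$ has the form $\sum_{k\ge0}q^{-k}t_k$. At most $N$ of its terms are as large as $q^{-N}$, so their sum takes at most $\binom{2N}{N}\le4^N$ values. The other terms add up to at most $(N+1)q^{-N}$. Hence $\dim X_\Phi\le\log4/\log q<1$, which gives a negative answer to \cite[Problem 1]{H17}.

Let us compare Theorem \ref{thm:main} with earlier work. On the line, for families without a common fixed point, Hochman proved that $\dim X_\Phi=1$ when $\dim\Phi>0$. He also showed that the exact overlaps conjecture would give the same for every uncountable $\Phi$ \cite{H17}. That conjecture has now been proved, independently by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}, so the statement about dimension is known. It does not rule out that $X_\Phi$ is a Cantor set of measure zero, and we make no use of it. Interior was known under quantitative assumptions on $\Phi$. Mantica and Peirone \cite{MP} showed that $X_\Phi$ is a finite union of intervals when the maps have a common ratio and their fixed points form a Cantor set with dissection ratios bounded below. Cheong, Pham and Shen \cite{CPS} obtained interior in $\R^d$ when the Hausdorff dimension of $\Phi$ is large enough.

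\section{Proof}

We first reduce both theorems to one proposition. We then prove it by building, for every $y$ in a small ball, an infinite composition that converges to $y$. The factors are not fixed in order. Each is specified gradually, through a sequence of ever finer binary choices, and so can be used to correct the error at many different scales. The difficulty is that the scale at which a factor can next be used depends on how it was used before, while we need enough corrections at \emph{every} scale. We arrange that the scales with too few corrections are evenly spread out, and serve them from a reserve.

Several ingredients come from elsewhere. Gathering at one scale the contributions of many different depths is in the spirit of the entropy and variance arguments in \cite{H17,KK}. Keeping a rescaled error in a bounded set is the usual way to find interior points, as in \cite{MY}. We also use Spencer's hyperbolic cosine potential \cite{Sp} and the rounding argument of Beck and Fiala \cite{BF}.

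\subsubsection*{Reduction to families with nearly parallel differences}

Let $B\subseteq\R^d$ be a closed ball. We write $|\cdot|$ for Euclidean and operator norms, and give $C^1(B,\R^d)$ the norm $\|g\|=\sup|g|+\sup|Dg|$. For $0<\lambda<1/2$, call $f:B\to B$ \textbf{$\lambda$-admissible} if $Df$ is $\lambda^{-1}$-Lipschitz and
\[
Df(x)=r_f(x)O_f,\qquad\lambda\le r_f(x)\le1-\lambda,
\]
where $O_f$ is an orthogonal matrix independent of $x$. Given a unit vector $u$ and $c>0$, call $g\in C^1(B,\R^d)$ \textbf{good} if $g\neq0$ and $\big|g(x)/\|g\|-u\big|<c$ for all $x\in B$. This is an open condition.

\begin{prop}\label{prop:main}
Let $\cA$ and $\Psi$ be non-empty sets of $\lambda$-admissible maps, with $\cA$ finite. Suppose that for some $u$ and $c$,
\begin{enumerate}
\item[(I)] for every unit vector $e$ there is $\alpha\in\cA$ with $|\langle O_\alpha u,e\rangle|\ge3c$;
\item[(II)] every non-empty relatively open subset of $\Psi$ contains two maps whose difference is good.
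\end{enumerate}
Then some finite subset of $\cA\cup\Psi$ has an attractor with non-empty interior.
\end{prop}

Condition (II) will come from the following lemma.

\begin{lem}\label{lem:select}
Let $B'$ be a closed ball and $\Theta\subseteq C^1(B',\R^d)$ an uncountable set whose normalized differences $(f_1-f_2)/\|f_1-f_2\|$ lie in a compact set $\cK$. Let $\cV$ be a set of $C^1$ maps $B\to B'$. Suppose that for every $h\in\cK$, some sequence in $\cV$ converges in $C^1$ to a constant $x$ with $h(x)\neq0$. Then for every $c>0$ there are $u$, $V\in\cV$ and a non-empty $\Theta'\subseteq\Theta$ such that $\Psi=\{f\circ V:f\in\Theta'\}$ satisfies (II).
\end{lem}

\begin{proof}
Since $C^1$ is separable, after discarding countably many maps we may assume that $\Theta$ has no isolated points. Say that a pair $(V,u)$ serves $h$ if $h\circ V$ is good with respect to $u$. If $V_n\to x$ as in the statement, then $h\circ V_n\to h(x)$ in $C^1$. So for large $n$, the pair $(V_n,h(x)/|h(x)|)$ serves a whole neighborhood of $h$. By compactness, finitely many pairs serve all differences of distinct members of $\Theta$.

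We claim that for one of these pairs and some non-empty open $\Theta'\subseteq\Theta$, the pair serves a difference from every non-empty open subset of $\Theta'$. Otherwise, going through the pairs in turn, we could shrink $\Theta$ to a non-empty open set in which no difference is served. This is impossible, because such a set has more than one point. As $f\mapsto f\circ V$ is continuous, (II) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:main}]
Choose a finite $\Phi_0\subseteq\Phi$ that has no common fixed point and whose orthogonal parts span the same space of matrices as those of $\Phi$. Then $\Phi_0$ is irreducible. The affine hull of $X_{\Phi_0}$ is $\Phi_0$-invariant and is not a point, so it is $\R^d$.

Let $\cV$ be the semigroup generated by $\Phi_0$. For each unit vector $u$, the vectors $O_Vu$, $V\in\cV$, span $\R^d$. By compactness of the sphere there are a finite $\cA\subseteq\cV$ and $c>0$ such that (I) holds for all $u$.

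Each contraction preserves all sufficiently large balls about the origin. So there are a ball $B$ and an uncountable $\Theta\subseteq\Phi$, with ratios bounded away from $0$ and $1$, such that $\Phi_0\cup\Theta$ preserves $B$. Let $\cK$ be the set of affine maps of norm one. None of these vanishes on all of $X_{\Phi_0}$, and every constant in $X_{\Phi_0}$ is a limit of elements of $\cV$. Lemma \ref{lem:select}, with $B'=B$, now provides a set $\Psi$ to which the proposition applies. The maps in $\cA\cup\Psi$ are compositions of members of $\Phi$, and the first assertion follows. The second holds because each point of $X_\Phi$ lies in arbitrarily small similar copies of $X_\Phi$ inside $X_\Phi$.
\end{proof}

\subsubsection*{Reduction of the analytic case to contractions}

Let $\Gamma$ be the semigroup of self-embeddings of a Cantor set $X$, and suppose it has no common fixed point in $X$. By a minimal set we mean a minimal non-empty closed subset of $X$ that $\Gamma$ maps into itself.

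\begin{lem}\label{lem:minimal}
There are finitely many minimal sets. Each minimal set $Z$ is perfect, its convex hull $J$ is mapped into itself by $\Gamma$, and every constant in $Z$ is a limit in $C^1(J)$ of elements of $\Gamma$.
\end{lem}

\begin{proof}
A finite invariant set would be fixed pointwise, so $Z$ is infinite. Its accumulation points form a closed invariant set, so $Z$ is perfect. The interval $J=[a,b]$ is invariant by monotonicity.

All orbits in $Z$ are dense, so there are $\gamma_0,\gamma_1\in\Gamma$ with $\gamma_0(b)<\gamma_1(a)$. The $2^n$ images of $J$ under the maps $W_n=\gamma_{i_n}\circ\cdots\circ\gamma_{i_1}$ are then disjoint. For a uniformly random sequence $(i_n)$, the expected length of $W_n(J)$ is at most $2^{-n}|J|$. Hence some sequence has $\sum|W_n(J)|<\infty$. Since $\log\gamma_0'$ and $\log\gamma_1'$ are Lipschitz, these $W_n$ have bounded distortion on $J$, and so $\sup_JW_n'\to0$. A subsequence converges in $C^1(J)$ to a constant in $Z$. The constants that are limits of elements of $\Gamma$ form a closed invariant set, which must therefore contain $Z$.

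It follows that $J$ contains no point of another minimal set. So distinct minimal sets have disjoint hulls. An element of $\Gamma$ other than the identity has a fixed point in each hull, and by analyticity it has finitely many fixed points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}, assuming Proposition \ref{prop:main}]
Suppose that both alternatives fail. Let $T$ be an uncountable set of parameters for which the $f_t$ are distinct, non-constant and map $X$ into $X$. Let $t_0\in T$ be a condensation point of $T$.

Given a minimal set $Z$ with hull $J$, choose $x_1\in Z$ in the interior of $J$ such that $f_{t_0}'(x_1)\neq0$ and $f_{t_0}(x_1)$ is interior to $I$. The orbit closure of $f_{t_0}(x_1)$ contains a minimal set $Z'$, with hull $J'$. So some $\gamma\in\Gamma$ takes $f_{t_0}(x_1)$ into the interior of $J'$. For $t$ near $t_0$, the map $\gamma\circ f_t$ takes a fixed closed interval $J_0\subseteq J$ centered at $x_1$ into $J'$, with derivative bounded away from zero. Precomposing $\gamma\circ f_{t_0}$ with an element of $\Gamma$ that takes $J$ into $J_0$ gives an analytic map $J\to J'$ with non-vanishing derivative which sends $X\cap J$ into $X$.

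The assignment $Z\mapsto Z'$ has a cycle, and we fix $Z$ on it. Following the rest of the cycle gives a map $G:J'\to J$ with the same properties. Put
\[
h_t=G\circ\gamma\circ f_t:J_0\to J.
\]
For $t\in T$ near $t_0$ these maps are distinct and send $X\cap J_0$ into $X$.

Expand $h_t(x)-h_{t'}(x)=\sum_ia_i(t,t')(x-x_1)^i$. The ring of analytic germs at $(t_0,t_0)$ is Noetherian, so for some $N$ every $a_i$ lies in the ideal generated by $a_0,\ldots,a_N$. By Krull's intersection theorem,
\[
h_t(x)-h_{t'}(x)=\sum_{i\le N}a_i(t,t')\,q_i(t,t',x),
\]
with the $q_i$ analytic near $(t_0,t_0,x_1)$. Thus, for distinct $t,t'\in T$ near $t_0$, the functions $(h_t-h_{t'})/\max_{i\le N}|a_i(t,t')|$ are holomorphic and uniformly bounded on a fixed disc about $x_1$. Each has a Taylor coefficient of modulus one among the first $N+1$. By Montel's theorem, after shrinking $J_0$, the normalized differences lie in a compact set $\cK\subseteq C^1(J_0)$ of non-zero analytic functions. Each of these is non-zero at some point of $Z$ interior to $J_0$.

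Apply Lemma \ref{lem:select} to these $h_t$, with $B=J$, $B'=J_0$ and $c=1/3$. For $\cV$ take the elements $V\in\Gamma$ such that $V(J)\subseteq J_0$ and all the $h_t\circ V$ are $\frac12$-Lipschitz on $J$. Let $\cA$ consist of one element of $\Gamma$ with derivative at most $\frac12$ on $J$. Proposition \ref{prop:main} gives finitely many contractions that preserve $X\cap J$ and whose attractor contains an interval. This is impossible for a Cantor set.
\end{proof}

The rest of the section proves Proposition \ref{prop:main}.

\subsubsection*{Distortion bounds}

\begin{lem}\label{lem:distortion}
Let $P=\varphi_1\circ\cdots\circ\varphi_N$ be a composition of $\lambda$-admissible maps. Let $\tilde P=\tilde\varphi_1\circ\cdots\circ\tilde\varphi_N$ be a composition of $C^1$ self-maps of $B$, with $\sum\|\varphi_l-\tilde\varphi_l\|\le\eta$. Then for $x,\tilde x\in B$,
\begin{align*}
|\tilde P(\tilde x)-P(x)|&\le(1-\lambda)^N|x-\tilde x|+\eta,\\
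|D\tilde P(\tilde x)-DP(x)|&\le|DP(x)|\big(e^{2\lambda^{-3}(\eta+|x-\tilde x|)}-1\big).
\end{align*}
\end{lem}

\begin{proof}
Let $x_l=\varphi_{l+1}\circ\cdots\circ\varphi_N(x)$, and define $\tilde x_l$ in the same way. Then $|x_{l-1}-\tilde x_{l-1}|\le(1-\lambda)|x_l-\tilde x_l|+\|\varphi_l-\tilde\varphi_l\|$. This gives the first bound, and also $\sum|x_l-\tilde x_l|\le\lambda^{-1}(\eta+|x-\tilde x|)$. So the numbers $\delta_l=|D\tilde\varphi_l(\tilde x_l)-D\varphi_l(x_l)|$ have sum at most $2\lambda^{-2}(\eta+|x-\tilde x|)$. With $r_l=r_{\varphi_l}(x_l)\ge\lambda$, the two derivatives differ by at most $\prod(r_l+\delta_l)-\prod r_l$, and $\prod r_l=|DP(x)|$.
\end{proof}

In particular $\sup|DP|\le\Delta\inf|DP|$, where $\Delta=\exp(2\lambda^{-3}\diam B)$.

\subsubsection*{Rounding, matching and balancing}

We need three combinatorial lemmas.

\begin{lem}\label{lem:round}
Let $A$ be a $d\times N$ matrix with columns of length at most $2$, and let $b\in[-1,1]^N$. There is a distribution on $\{\pm1\}^N$ with mean $b$ such that $|A(\xi-b)|\le4d$ for every $\xi$ in its support.
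\end{lem}

\begin{proof}
Write $b$ as an average of extreme points of $\{b'\in[-1,1]^N:Ab'=Ab\}$. Each of these has at most $d$ coordinates in $(-1,1)$. Round those coordinates at random to $\pm1$, preserving the mean.
\end{proof}

Call a set $M=\{\ell_1<\cdots<\ell_K\}$ of positive integers \textbf{sparse} if $\ell_{a+1}\ge40K(K+1)\ell_a$ for all $a<K$. Let $\pi$ and $\check\pi$ be the uniform distributions on $M$ and $-M$, viewed as functions on $\Z$, and put
\[
w=\pi*\check\pi*\pi*\check\pi.
\]
A sum of four elements of a sparse set determines its terms up to order. Hence $\|w\|_2^2=(w*w)(0)\le24K^{-4}$.

\begin{lem}\label{lem:match}
Let $C$ be a positive integer and $S\subseteq\Z$ a finite set with $w*1_S\le C^{-2}$. Then one can assign to each $j\in S$ a set of $C$ elements of $j-M$ so that these sets are pairwise disjoint.
\end{lem}

\begin{proof}
For $S'\subseteq S$, the function $f=1_{S'}*\check\pi$ is supported on $S'-M$ and has sum $|S'|$. By Cauchy--Schwarz,
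\[
\|f\|_2^2=\langle f*\pi,1_{S'}\rangle\le\langle w*1_{S'},1_{S'}\rangle^{1/2}|S'|^{1/2}\le|S'|/C.
\]
Since $|S'|^2\le|S'-M|\,\|f\|_2^2$, we get $|S'-M|\ge C|S'|$. Now apply Hall's marriage theorem.
\end{proof}

The third lemma concerns the following game. At each time $t=0,1,\ldots$ we are shown a finitely supported distribution on $[-2,2]^L$ with mean zero, and must choose a point $Y_t$ of its support. The distribution may depend in any way on our earlier choices.

\begin{lem}\label{lem:balance}
For all $L$ and $\theta>0$ there is a $K$ such that, for every sparse $M$ of size $K$, we have a strategy ensuring
\[
\Big|\sum_{t=0}^Tw(x-t)Y_t\Big|_\infty\le\theta\qquad\text{for all }x\in\Z\text{ and }T\ge0.
\]
\end{lem}

\begin{proof}
We first partition $\Z$ into cells of size at most $(80K+81)^K$, so that each translate of the support of $w$ meets at most $K+1$ cells.

Let $\beta=1/(20(K+1))$ and $\epsilon=\beta/(2K)$. For any target in $\R/\Z$, the real numbers whose product with $\ell_a$ is within $\epsilon$ of the target form a $1/\ell_a$-periodic union of closed intervals of length $2\epsilon/\ell_a$. This length is at least $2/\ell_{a+1}$. Taking nested intervals in each coordinate, we find $\vartheta\in\R^K$ such that $\ell_a\vartheta\equiv v_a\pmod{\Z^K}$, where $v_a$ is within $\epsilon$, in the sup norm, of $\beta$ times the $a$-th basis vector. For $\nu\in\Z^K$ it follows that
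\[
\tfrac12\beta|\nu|_\infty\le\Big|\sum\nu_av_a\Big|_\infty\le2\beta|\nu|_1.
\]

Fix $K+1$ disjoint closed arcs of length $17\beta$ in $\R/\Z$. Color $t\in\Z$ by the first arc that contains none of the $K$ coordinates of $t\vartheta$. Call $t,t'$ neighbors if $t-t'=\sum\nu_a\ell_a$ with $|\nu|_1\le8$. The cells are the connected components of the graph that joins neighbors of the same color. Any two points in a translate of the support of $w$ are neighbors, so the translate meets at most one cell of each color.

To bound the size of a cell, identify the complement of its arc with an open interval of length $1-17\beta$. For $t$ in the cell, let $\tilde t\in\R^K$ be the corresponding lift of $t\vartheta$. For neighbors $t,t'$ in the cell, $\tilde t-\tilde t'-\sum\nu_av_a$ is an integer vector of sup norm less than $1$, so it is zero. Summing along paths, any two points of the cell differ by some $\sum\nu_a\ell_a$ with $|\sum\nu_av_a|_\infty<1$. Then $|\nu|_\infty<2/\beta$, which gives the bound on the size.

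We play in each cell $E$ separately. Let $\sigma_{x,E}^2=\sum_{t\in E}w(x-t)^2$. This is non-zero for at most $K^4|E|$ values of $x$, and for those we put $q_x(t)=w(x-t)/\sigma_{x,E}$. Consider the potential
\[
\sum_x\sum_{l=1}^L\cosh\Big(\sum_{t\in E,\ 0\le t\le T}q_x(t)Y_t^l\Big)\exp\Big(2\sum_{t\in E,\ t>T}q_x(t)^2\Big).
\]
Initially it is at most $e^2LK^4|E|$, and it changes only at times in $E$. A random variable $Y\in[-2,2]$ with mean zero satisfies $\mathbb Ee^{qY}\le e^{2q^2}$, by Hoeffding's lemma. So a random choice does not increase the potential on average, and we make a choice that does not increase it. Then at all times
\[
\Big|\sum_{t\in E,\ 0\le t\le T}w(x-t)Y_t\Big|_\infty\le\sigma_{x,E}\log(2e^2LK^4|E|)=\sigma_{x,E}\cdot O_L(K\log K).
\]
For each $x$ we have $\sum_E\sigma_{x,E}\le\sqrt{K+1}\,\|w\|_2=O(K^{-3/2})$. The sum in the lemma is therefore $O_L(K^{-1/2}\log K)$.
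\end{proof}

\subsubsection*{Choice of the constants and of the finite family}

Let $\cA,\Psi,u,c$ be as in Proposition \ref{prop:main}. Fix unit vectors $e_1,\ldots,e_s$ such that every unit vector is within $c$ of one of them, and put
\[
\kappa=\lambda/\Delta,\qquad\rho=\kappa^{6s+1}/2,\qquad c_0=c\rho^2/4,\qquad R=1+4d/\rho.
\]
Choose integers $C\ge(R/c_0)^2$ and $n>C$ with $n/(n-C)^2\le1/(2C^2)$. A \textbf{node} is a string of signs of length less than $n$, possibly empty. Let $\cP$ be the set of pairs $(v',v)$ of nodes such that $v'$ is a proper prefix of $v$. Let $K$ be given by Lemma \ref{lem:balance} for
\[
L=2s\,(2^{|\cP|}-1),\qquad\theta=2^{-|\cP|}/(6C^2).
\]
Finally, let $H$ be a large integer. The notation $o(\cdot)$ refers to $H\to\infty$ with the constants above fixed. It is uniform in all later choices and in the step of the construction.

A pair $\psi_+,\psi_-\in\Psi$ with good difference has \textbf{lag} $m\in\Z$ if
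\[
\rho^{m-H+1}<\|\psi_+-\psi_-\|\le\rho^{m-H}.
\]
By (II), every non-empty open subset of $\Psi$ contains such pairs with arbitrarily large lag. Choose $K$ of them, the \textbf{spare pairs}, whose lags form a sparse set $M$ with $\min M\ge2H$. Put $p=1+\max M$.

Next go through the nodes in order of length, starting with $U_\emptyset=\Psi$. Given the open set $U_v$, choose in it a pair $\psi_{v+},\psi_{v-}$ with good difference whose lag $m_v$ is at least $3p$, and at least three times the lag of every earlier node. Let $U_{v\pm}\subseteq U_v$ be small disjoint open neighborhoods of $\psi_{v\pm}$. We take them so small that their union has diameter at most $2\rho^{m_v-H}$, and that for any $f_\pm$ in the convex hull of $U_{v\pm}$, the function $g=(f_+-f_-)/2$ satisfies
\begin{equation}\label{eq:g}
g\text{ is good}\qquad\text{and}\qquad\tfrac13\rho^{m-H+1}\le\|g\|\le\rho^{m-H}
\end{equation}
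with $m=m_v$. The \textbf{delay} of $(v',v)\in\cP$ is $\tau(v',v)=m_v-m_{v'}$. By the growth of the lags, all delays exceed $2p$, and the delays of distinct elements of $\cP$ differ by at least $2$.

For a node $v$, let $\Lambda_v$ be the set of maps $\psi_{v''}$, where $v''$ ranges over the strings of length $n$ that begin with $v$. The finite family promised in the proposition consists of $\cA$, $\Lambda_\emptyset$ and the spare pairs.

A \textbf{state} is a set $\Lambda_v$, a spare pair, or a single map of this family. Its \textbf{value} is the average of its elements, which is a self-map of $B$. We give $\Lambda_v$ the lag $m_v$. Thus every state other than a singleton has a lag $m\ge2H$ and diameter at most $2\rho^{m-H}$. If its value is $f$, it splits into two halves, which are states with values $f\pm g$, where $g$ satisfies \eqref{eq:g}.

\subsubsection*{Slots, and the effect of moving them}

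We construct compositions $F_0=\mathrm{id},F_1,F_2,\ldots$, where step $j$ turns $F_j$ into $F_{j+1}$. Each factor is either a map from $\cA$ or a \textbf{slot}. A slot carries a state and acts by the value of that state. A \emph{specialization} of a composition is obtained by putting in each slot any map from the convex hull of its state. It is \emph{pure} if these maps belong to the states themselves, and then all its factors are admissible.

Step $j$ has two parts. First, every slot of generation $k$ whose state has lag $j-k$ \textbf{moves}: its state is replaced by one of the two halves, according to a sign to be chosen later. Second, generation $j$ is appended on the right. For each \emph{direction} $i\in\{1,\ldots,s\}$, this generation has three slots:
\begin{itemize}
\item one \emph{main} slot, which starts in the state $\Lambda_\emptyset$;
\item an even and an odd \emph{spare} slot. A spare slot starts with a spare pair if it has been reserved, as described later, and otherwise holds a fixed $\alpha_0\in\cA$.
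\end{itemize}

During step $j$, the state of a slot of generation $k$ is a singleton or has lag at least $\max\{2H,j-k\}$. So the diameters of all the states always add up to at most
\[
6s\sum_{l\ge0}\rho^{\max\{2H,l\}-H}=o(1).
\]
Lemma \ref{lem:distortion} therefore compares any specialization with any pure one, with $\eta=o(1)$.

Generation $j$ is appended as follows. Take a pure specialization $\bar F$ of the current composition, and extend it as factors are added, using any element of each new state. Append the least number of copies of $\alpha_0$ that makes $\Lip\bar F\le\rho^j$. Then, for each of the $3s$ slots in turn, use (I) to append an $\alpha\in\cA$ with $|\langle O_{\bar F}O_\alpha u,e_i\rangle|\ge3c$, where $i$ is the direction of the slot, and append the slot after it.

Appending an admissible map multiplies $\Lip\bar F$ by a number in $[\kappa,1)$. If $\Lip\bar F\ge\rho^j$ before generation $j$ is appended, then afterwards $\Lip\bar F\ge\kappa^{6s+1}\rho^j=2\rho^{j+1}$. Passing to another pure specialization changes this by a factor $1+o(1)$. By induction, the assumption $\Lip\bar F\ge\rho^j$ thus holds for every $j$.

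Now consider a slot of generation $k$ and direction $i$, and let $P$ be the composition of the factors to its left. States only shrink. Hence, at any later time and in any specialization, Lemma \ref{lem:distortion} gives
\begin{equation}\label{eq:prefix}
DP(x)=r(x)O+o(\rho^k),\qquad\rho^{k+1}\le r(x)\le\rho^k,\qquad|\langle Ou,e_i\rangle|\ge3c,
\end{equation}
where $O$ is orthogonal.

Suppose that this slot, call it $\sigma$, moves at step $j=k+m$, from the value $f$ to $f\pm g$. Since lags and delays are at least $2$, the slot is already present in $F_{j-1}$ with the same state. Write $F_{j-1}=P\circ f\circ Q$, let $x_0$ be the center of $B$, and define the vector of the move by
\[
a_\sigma=\rho^{H-j}\,DP\big(f(Qx_0)\big)\,g(Qx_0).
\]
It is important that $a_\sigma$ is known at the start of step $j-1$. By \eqref{eq:g} and \eqref{eq:prefix},
\begin{equation}\label{eq:a}
|a_\sigma|\le2,\qquad|\langle a_\sigma,e\rangle|\ge\tfrac13c\rho^2-o(1)\ge c_0
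\end{equation}
for every unit vector $e$ with $|e-e_i|\le c$.

For a target $y\in\R^d$, define the rescaled error
\[
z_j=\rho^{H-j}\big(y-F_j(x_0)\big).
\]

\begin{lem}\label{lem:linear}
If at most $s(2^n+C)$ slots $\sigma$ move at step $j\ge1$, with signs $\xi_\sigma$, then
\[
z_{j+1}=\rho^{-1}\Big(z_j-\sum_\sigma\xi_\sigma a_\sigma\Big)+o(1).
\]
\end{lem}

\begin{proof}
For $0\le t\le1$, obtain $F^t$ from $F_j$ by changing the value $f$ of each moving slot to $f^t=f+t\xi_\sigma g$. The derivative of $F^t(x_0)$ in $t$ is the sum, over the moving slots, of
\[
\xi_\sigma\,DP^t\big(f^t(Q^tx_0)\big)\,g(Q^tx_0),\qquad\text{where }F^t=P^t\circ f^t\circ Q^t.
\]
Here $F^t$ is a specialization of $F_{j-1}$ followed by one more generation, and $Q$ has at least $2H-2$ factors. Compare both $F^t$ and $F_{j-1}$ with a pure specialization of $F_{j-1}$. Lemma \ref{lem:distortion} first gives $|Q^tx_0-Qx_0|=o(1)$. It then shows that the derivatives of $P^t$ and $P$, at the points in question, differ by $o(\rho^k)$. Also $|g(Q^tx_0)-g(Qx_0)|=o(\|g\|)$. So the displayed term equals $\rho^{j-H}(\xi_\sigma a_\sigma+o(1))$, and we integrate over $t$. Finally, by \eqref{eq:prefix}, appending generation $j$ displaces the image of $x_0$ by $O(\rho^{j-1})=o(\rho^{j-H})$.
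\end{proof}

\subsubsection*{Poor steps, and the use of spare slots}

At step $j$ we shall choose a sign vector $\xi_j$. It has a coordinate for each spare slot that moves at this step, and a coordinate $\xi_j(i,v)$ for each direction $i$ and each node $v$. If the main slot of direction $i$ and generation $j-m_v$ exists and is in the state $\Lambda_v$, it moves with the sign $\xi_j(i,v)$. Otherwise this sign is unused. Let $A_j$ be the matrix whose columns are the vectors $a_\sigma$ of the corresponding moves, with zero columns for the unused signs.

Let $j_0=\max_vm_v$. For $j\ge j_0$, define $\omega_j^i\in\{\pm1\}^{\cP}$ by
\[
\omega_j^i(v',v)=\xi_{j-\tau(v',v)}(i,v').
\]
Say that $\omega\in\{\pm1\}^{\cP}$ \emph{reaches} a node $v$ if, for every proper prefix $v'$ of $v$, the sign $\omega(v',v)$ is the one that follows $v'$ in $v$. The main slot of direction $i$ and generation $j-m_v$ arrives at $\Lambda_v$ exactly when $\omega_j^i$ reaches $v$. So the number of main slots of direction $i$ that move at step $j$ is the number of nodes reached by $\omega_j^i$.

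Let $\Pi(\omega)=1$ if $\omega$ reaches fewer than $C$ nodes, and $\Pi(\omega)=0$ otherwise. For uniformly random $\omega$ the nodes are reached independently, and a node of length $l$ is reached with probability $2^{-l}$. The number of nodes reached thus has mean $n$ and variance at most $n$. By Chebyshev's inequality,
\begin{equation}\label{eq:mean}
\mathbb E\,\Pi\le\frac1{2C^2}.
\end{equation}

Let $S_i=\{j\ge j_0:\Pi(\omega^i_j)=1\}$ be the set of steps that are \textbf{poor} in direction $i$. All delays exceed $2p$, so for each integer $q\ge0$ the set $S_i\cap[0,(q+2)p)$ is known at the start of step $qp$. We shall choose the signs so that
\begin{equation}\label{eq:spread}
w*1_{S_i\cap[0,(q+2)p)}\le C^{-2}.
\end{equation}

Given \eqref{eq:spread}, at the start of step $qp$ we apply Lemma \ref{lem:match} to the set $S_i\cap[(q+1)p,(q+2)p)$. It assigns to each $j$ in this set $C$ generations $j-\ell$, with $\ell\in M$. In each of them we reserve the spare slot that has direction $i$ and the parity of $q$, and give it the spare pair of lag $\ell$. This slot will move at step $j$. The generations concerned lie strictly between $qp$ and $(q+2)p$. So they have not yet been appended, and reservations made for different $q$ of the same parity do not conflict.

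As a result, at most $s(2^n+C)$ slots move at any step, and at each step $j\ge j_0$ at least $C$ slots of every direction move. By \eqref{eq:a}, we then have $|A_j^{\mathsf T}e|^2\ge Cc_0^2\ge R^2$ for all unit vectors $e$. Hence for $j\ge j_0$ the matrix $A_j$ has the right inverse
\[
A_j^+=A_j^{\mathsf T}(A_jA_j^{\mathsf T})^{-1},\qquad|A_j^+|\le1/R.
\]
For $j<j_0$ we put $A_j^+=0$. In either case $A_j^+$ is known at the start of step $j-1$.

\subsubsection*{The choice of signs}

We now specify the signs. The construction and the proof of \eqref{eq:spread} proceed together by induction. Step $j$ needs \eqref{eq:spread} only for $qp\le j$, and \eqref{eq:spread} for a given $q$ will follow from the steps before $qp$.

We first define a distribution $\mu_j$ with mean $b_j$, from whose support $\xi_j$ will be taken, and a vector $\zeta_j\in\R^d$ that depends on $\xi_j$.
\begin{itemize}
\item For $j<j_0$, let $\mu_j$ be uniform, and let $b_j=0$ and $\zeta_j=0$.
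\item For $j\ge j_0$, let $b_j=A_j^+z_j$, let $\mu_j$ be given by Lemma \ref{lem:round} for $A_j$ and $b_j$, and let $\zeta_j=\rho^{-1}A_j(b_j-\xi_j)$.
\end{itemize}
The steps before $j_0$ will not involve the target. Once they are done, we let $y$ be \emph{any} point of the ball of radius $\rho^{j_0-H}/H$ about $F_{j_0}(x_0)$. We claim that
\begin{equation}\label{eq:error}
z_j=\zeta_{j-1}+o(1)\qquad\text{and}\qquad|z_j|\le R\qquad\text{for all }j\ge j_0.
\end{equation}
For $j=j_0$ this holds by the choice of $y$. If it holds for $j$, then $|b_j|\le1$, so Lemma \ref{lem:round} applies and $|\zeta_j|\le4d/\rho=R-1$. Since $A_jb_j=z_j$, Lemma \ref{lem:linear} gives \eqref{eq:error} for $j+1$.

It follows that for all $t\ge1$,
\begin{equation}\label{eq:split}
\xi_t=(\xi_t-b_t)+A_t^+\zeta_{t-1}+o(1).
\end{equation}
The first term has mean zero under $\mu_t$, and the second has mean zero under $\mu_{t-1}$. In other words, although the target forces a bias on the signs at step $t$, that bias can be balanced one step earlier.

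Fix a direction $i$ and a non-empty $\cQ\subseteq\cP$. For $j\ge j_0$, let $\chi_j$ be the product of the coordinates of $\omega_j^i$ indexed by $\cQ$, and for $j<j_0$ let $\chi_j=0$. Let $(v',v)$ be the element of $\cQ$ with the least delay, and let $\tau$ be that delay. Then
\[
\chi_{t+\tau}=\gamma_t\,\xi_t(i,v'),
\]
where $\gamma_t$ is the product of the other coordinates if $t+\tau\ge j_0$, and is zero otherwise. In particular $\gamma_t=0$ for $t\le1$. Because the other delays are at least $\tau+2$, the number $\gamma_t$ depends only on the steps up to $t-2$. Put
\[
Y_t'=\gamma_t\cdot(\xi_t-b_t)(i,v'),\qquad Y_t''=\gamma_{t+1}\cdot(A_{t+1}^+\zeta_t)(i,v').
\]
At the start of step $t$ these are known functions of $\xi_t$. On the support of $\mu_t$ they take values in $[-2,2]$, and their means under $\mu_t$ are zero.

Collect these numbers, for all $i$ and $\cQ$, into a vector $Y_t\in[-2,2]^L$. \emph{We choose $\xi_t$ in the support of $\mu_t$ so that $Y_t$ follows the strategy of Lemma \ref{lem:balance}.}

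It remains to prove \eqref{eq:spread}. By \eqref{eq:split}, $\chi_{t+\tau}=Y_t'+Y_{t-1}''+o(1)$ for $t\ge1$. If $t+\tau<(q+2)p$, then $t<qp$, so step $t$ is complete when step $qp$ starts. Since $w$ has total mass one, Lemma \ref{lem:balance} gives
\[
\Big|\sum_{j<(q+2)p}w(x-j)\chi_j\Big|\le2\theta+o(1)\le3\theta\qquad\text{for all }x\in\Z.
\]
Expand $\Pi$ as a multilinear polynomial in the coordinates of $\omega$. Its constant term is $\mathbb E\,\Pi$, and its other coefficients have modulus at most one. Using \eqref{eq:mean},
\[
w*1_{S_i\cap[0,(q+2)p)}\le\frac1{2C^2}+2^{|\cP|}\cdot3\theta=\frac1{C^2}.
\]
This is \eqref{eq:spread}, so the construction can be continued indefinitely.

By \eqref{eq:error}, $F_j(x_0)\to y$. Each slot moves at most $n$ times and then holds a single map. So there is a sequence $\varphi_1,\varphi_2,\ldots$ in our finite family such that, for each $N$, the first $N$ factors of $F_j$ are $\varphi_1,\ldots,\varphi_N$ once $j$ is large. Therefore $y\in\varphi_1\circ\cdots\circ\varphi_N(B)$ for all $N$, and $y$ lies in the attractor. Since $y$ was an arbitrary point of a ball, Proposition \ref{prop:main} is proved, and with it both theorems.\qed

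\subsubsection*{Remarks}

Theorem \ref{thm:main} fails without irreducibility. The product of the middle-third Cantor set with an interval is the attractor of an uncountable compact family of homotheties. Still, if $\Phi$ is uncountable and compact, and $X_\Phi$ lies in no hyperplane, then the projection of $X_\Phi$ to some non-zero subspace has interior in that subspace. To see this, split $\R^d$ into an orthogonal sum of irreducible subspaces. The family induced on one of them is uncountable, and the theorem applies to it.

Proposition \ref{prop:main} itself needs only a Lipschitz derivative. The restriction to finite-dimensional families in Theorem \ref{thm:analytic} served to make the normalized differences precompact. This ensures that the scale at which a move acts hardly depends on the point where the slot is evaluated. For arbitrary analytic maps that need not be so.

\section{Problems}

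The main question left open is the one raised by the last remark.

\begin{problem}
Let $X\subseteq\R$ be a Cantor set whose self-embeddings have no common fixed point. Is the set of all non-constant analytic maps of $X$ into itself countable?
\end{problem}

Theorem \ref{thm:analytic} gives no information when $X$ has many non-injective self-maps but few self-embeddings.

\begin{problem}
If uncountably many non-constant rational functions map a Cantor set $X\subseteq\R$ into itself, must they all preserve a common non-empty finite set?
\end{problem}

In higher dimensions, conformality allowed us to correct the error in all directions at the same scale.

\begin{problem}
Does Theorem \ref{thm:main} hold for invertible affine contractions whose linear parts act irreducibly?
\end{problem}

Finally, our proof uses a tree of finite depth, while the countable example in the introduction has only one accumulation point. This suggests a threshold among countable families.

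\begin{problem}
Let $0<r<1/2$. What is the least $N$, if there is one, such that $\{\sum_kt_kr^k:t_k\in T\}$ contains an interval whenever $T\subseteq\R$ is compact and has non-empty $N$-th derived set? Is it of order $1/r$?
\end{problem}

\end{document}
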